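\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A double counting obstruction to\\ quasi-isometric simplicial triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Davies showed that there are complete Riemannian surfaces, without boundary and of arbitrarily large systole, in which no graph with unit edge lengths can be embedded so that the inclusion is a quasi-isometry. We give a short proof of this theorem, based on the parity of crossings and a double count. The proof also yields compact examples of smaller genus.
\end{abstract}

\section{Introduction}

Every complete Riemannian surface $\Sigma$ has a triangulation $G$ whose 1-skeleton, with lengths measured in $\Sigma$, is included quasi-isometrically \cite{GV,NR}. Approximations of this kind allow coarse questions about surfaces to be treated by graph theory; see for example \cite{BBEGLPS,Maillot}.

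Georgakopoulos asked whether the same can be achieved for the simplicial 1-skeleton $G^{(1)}$, in which each edge is given length 1 (see \cite{Davies}). It can when $\Sigma$ has a uniform net, by work of Georgakopoulos and Vigolo \cite{GV}, and when $\Sigma$ has finite genus, by work of Davies \cite{DaviesString}. Davies \cite{Davies} then showed that in general it cannot.

\begin{theorem}[Davies \cite{Davies}]\label{thm:triangulation}
Some complete Riemannian surface $\Sigma$ has the property that $G^{(1)}\hookrightarrow\Sigma$ fails to be a quasi-isometry for every triangulation $G$ of $\Sigma$.
\end{theorem}

His full result excludes all embedded graphs, even under a lower bound on the \emph{systole}, the infimum of the lengths of non-contractible closed curves.

\begin{theorem}[Davies \cite{Davies}]\label{thm:main}
Let $K\ge0$. There is a complete Riemannian surface $\Sigma$, with empty boundary and systole at least $K$, such that $G^{(1)}\hookrightarrow\Sigma$ fails to be a quasi-isometry for every embedded graph $G\subset\Sigma$.
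\end{theorem}

We give a simpler proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:triangulation}. Two ideas are taken from \cite{Davies}, which contains the only earlier proof that we know of. The surface is built around a 4-regular graph of large girth that has very short edges and is a union of crossing cycles. Each of these cycles is then followed by a closed walk of $G$ that has few vertices. Davies continues by projecting the vertices of each walk back to its cycle, and finding a crossing that both relevant projections miss. He builds a disk around this crossing, cuts out subwalks that traverse the disk, and applies the Jordan curve theorem to locate a common vertex that projects to the crossing after all.

The new idea is to make the \emph{intersection graph} of the cycles have large girth and large degree. It then no longer matters where two walks meet, and these last steps can all be dropped. If two cycles cross, then they cross exactly once, so by parity their walks share a vertex. The walks through any one vertex of $G$ induce a forest in the intersection graph. So the intersection graph is covered by forests, with each vertex in few of them, and this is impossible when its degree is large.

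Section~\ref{sec:proof} contains the proof, including an explicit construction of the metric. In Section~\ref{sec:remarks} we recover the compact version of the theorem from \cite{Davies}, with a better bound on the genus.

\section{Proof}\label{sec:proof}

We begin with some conventions. Let $M\ge1$ and $A\ge0$. A map $f\colon X\to Y$ of metric spaces is an \emph{$(M,A)$-quasi-isometry} if each point of $Y$ is within distance $A$ of a point of $f(X)$, and
\[
M^{-1}d_X(x,x')-A\le d_Y(f(x),f(x'))\le Md_X(x,x')+A\qquad\text{for all }x,x'\in X.
\]
It is a \emph{quasi-isometry} if this holds for some $M$ and $A$. A metric graph includes the interior points of its edges and always carries its own path metric. As in \cite{Davies}, this applies in particular to $G^{(1)}$. The \emph{girth} of a graph is the infimum of the lengths of its cycles; in a metric graph, this refers to the given edge lengths. Surfaces are connected and have no boundary, and homotopies of closed curves are free.

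We use two elementary facts about closed curves.
\begin{enumerate}
\item[(a)] If two simple closed curves in a surface have exactly one common point and cross there, then any two closed curves homotopic to them intersect. This is the homotopy invariance of the mod 2 intersection number \cite[Chapter~2]{GP}.
\item[(b)] In a finite metric graph of girth at least $L$, two closed curves $\alpha,\beta$ with $d(\alpha(t),\beta(t))<L/2$ for all $t$ are homotopic. Indeed, the shortest path from $\alpha(t)$ to $\beta(t)$ is unique, so it varies continuously with $t$, and we may slide along it.
\end{enumerate}

Our surfaces come from the classical way of gluing flat strips along a graph (see \cite{Kontsevich,Strebel}).

\begin{lemma}\label{lem:surface}
Let $X$ be a connected metric graph with all degrees $3$ or $4$, in which each bounded set meets finitely many edges. Fix a cyclic order of the edges at each vertex. Then $X$ embeds, with these edge lengths and cyclic orders, in a complete orientable Riemannian surface $\Sigma(X)$ that has a $2$-Lipschitz retraction $\pi\colon\Sigma(X)\to X$ homotopic to the identity. The systole of $\Sigma(X)$ is at least half the girth of $X$.
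\end{lemma}

\begin{proof}
For each edge $e$ take an oriented flat strip $e\times\mathbb R$, and identify $e$ with $e\times\{0\}$. Seen from an end $x$ of $e$, the side $\{x\}\times\mathbb R$ consists of a left ray and a right ray. Glue the left ray isometrically to the right ray of the next edge at $x$. Doing this everywhere gives an oriented surface containing $X$. Call $|s|$ the \emph{height} of the point $(y,s)$, and put $\pi(y,s)=y$. The map $\pi$ does not increase lengths, and scaling the heights gives a homotopy from $\pi$ to the identity. Each bounded set lies in finitely many compact rectangles, so the surface is complete.

The metric is smooth except at the vertices of $X$. Around these choose disjoint round disks of radius less than $1$. On a small disk around a vertex of degree $m$, the metric in polar coordinates is $d\rho^2+(m/2)^2\rho^2d\theta^2$, with $\theta\in\mathbb R/2\pi\mathbb Z$. Replace $m/2$ by a smooth function of $\rho$, with values in $[1,m/2]$, that equals $1$ near the centre and $m/2$ near the rim. The new metric is Riemannian. The edges are radial in the disks, so they keep their lengths, and every other length is multiplied by a factor in $[1/2,1]$. Thus the surface remains complete, and $\pi$ is $2$-Lipschitz.

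Finally, if a closed curve $\gamma$ is non-contractible, then so is $\pi\circ\gamma$. Its image therefore contains a cycle of $X$, and its length is at most twice that of $\gamma$.
\end{proof}

The other ingredient is the existence of regular graphs of large girth. The bound on their order is only needed in Section~\ref{sec:remarks}.

\begin{theorem}[Erd\H{o}s and Sachs \cite{ES}; see also \cite{EJ}]\label{thm:ES}
For all integers $k,\ell\ge3$, there is a connected $k$-regular graph with girth at least $\ell$ and at most $k^\ell$ vertices.
\end{theorem}

Given $L>0$ and an integer $k\ge3$, we define a metric graph $F(L,k)$. Let $B$ be a connected $k$-regular graph of girth at least $2k+2$, given by Theorem~\ref{thm:ES}. For each $v\in V(B)$, take a circle $C_v$ of length $L$, and label $k$ equally spaced points on it by the edges of $B$ at $v$. For each $uv\in E(B)$, identify the two points labelled $uv$. The result $F(L,k)$ is a connected 4-regular graph with edges of length $L/k$, and $B$ is the intersection graph of its circles. At the vertex $uv$, we use a cyclic order that alternates between the edges of $C_u$ and those of $C_v$, so that these circles cross.

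The girth of $F(L,k)$ is $L$. Indeed, if a cycle is not one of the circles, then the vertices at which it changes circle are the edges of a closed trail in $B$. Such a cycle has at least $2k+2$ vertices, so it is longer than $L$.

We now rule out quasi-isometries with given constants.

\begin{theorem}\label{thm:fixed}
Let $M\ge1$, $A\ge0$, $L>28M^2(M+2A)$ and $k>16ML$. Let $F=F(L,k)$ be embedded, with its edge lengths and cyclic orders, in a Riemannian surface $\Sigma$. Suppose that $p\colon\Sigma\to F$ is a $2$-Lipschitz retraction, and that every closed curve $\gamma$ in the open $L/4$-neighbourhood of $F$ is homotopic in $\Sigma$ to $p\circ\gamma$. Then $G^{(1)}\hookrightarrow\Sigma$ is not an $(M,A)$-quasi-isometry for any embedded graph $G\subset\Sigma$.
\end{theorem}

\begin{proof}
Suppose that it is one for some $G$, and put $r=M+2A$. Each point of $\Sigma$ is within distance $A$ of a point of $G$, and hence within distance $r$ of a vertex of $G$.

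Cut each circle $C_v$ into at most $2L/r$ arcs of length at most $r$, and choose a vertex of $G$ within distance $r$ of each cut point. The vertices chosen for the two ends of an arc are at distance at most $3r$ in $\Sigma$, so they are joined by a path of $G$ with at most $M(3r+A)+1\le4Mr$ vertices. In $\Sigma$, each point of this path is within distance
\[
(4M^2r+A)+2r\le7M^2r<L/4
\]
of each point of the arc. Parametrising each path by its arc, we obtain a closed walk $W_v\colon C_v\to G$ that visits at most $8ML$ vertices and satisfies $d_\Sigma(W_v(t),t)<L/4$ for all $t$. Consequently
\begin{equation}\label{eq:close}
d_F\bigl(p(W_v(t)),t\bigr)<L/2\qquad\text{for all }t\in C_v.
\end{equation}
For $z\in V(G)$, let $B_z$ be the subgraph of $B$ induced by those $v$ for which $W_v$ visits $z$.

\emph{Every edge of $B$ lies in some $B_z$.} The walk $W_v$ is homotopic to $p\circ W_v$ by hypothesis, and so to $C_v$ by \eqref{eq:close} and (b). If $uv\in E(B)$, then $W_u$ and $W_v$ intersect by (a). Since $G$ is embedded, they share a vertex.

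\emph{Every $B_z$ is a forest.} Let $u,v\in V(B_z)$. By \eqref{eq:close}, both $C_u$ and $C_v$ are at distance less than $L/2$ from $p(z)$ in $F$. So they are joined by a path of $F$ of length less than $L$, which has at most $k$ vertices. In going from $C_u$ to $C_v$ along this path we change circle at most once per vertex, so $d_B(u,v)\le k$. Thus $B_z$ lies in a ball of radius $k$ in $B$. Such a ball induces a tree, because $B$ has girth at least $2k+2$.

Together, these two statements give
\[
\frac k2\,|V(B)|=|E(B)|\le\sum_{z\in V(G)}|E(B_z)|\le\sum_{z\in V(G)}|V(B_z)|\le8ML\,|V(B)|,
\]
where the last inequality holds because each $W_v$ visits at most $8ML$ vertices. This contradicts $k>16ML$.
\end{proof}

To exclude all constants at once, we join the graphs in a chain before building the surface.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take disjoint graphs $F_n=F(n,n^2)$ for all integers $n\ge\max\{3,2K\}$. For each $n$, join the midpoint of an edge of $F_n$ to the midpoint of an edge of $F_{n+1}$ by a new edge of length $n$, using no midpoint twice. Choose any cyclic orders at the new vertices of degree 3. The new edges are bridges, so the resulting graph $X$ has girth at least $2K$. By Lemma~\ref{lem:surface}, the surface $\Sigma=\Sigma(X)$ is complete and has systole at least $K$.

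Given $M\ge1$ and $A\ge0$, choose $F_n$ with $n>28M^2(M+2A)$. Then also $n^2>16Mn$. Let $q\colon X\to F_n$ be the retraction that collapses each component of $X\setminus F_n$ to its point of attachment. Then $p=q\circ\pi$ is a $2$-Lipschitz retraction of $\Sigma$ onto $F_n$. A closed curve $\gamma$ in the open $n/4$-neighbourhood of $F_n$ is homotopic to $\pi\circ\gamma$, which stays at distance less than $n/2$ from $F_n$ in $X$. So $\pi\circ\gamma$ leaves $F_n$ only along initial segments of the adjacent bridges, and shrinking these segments is a homotopy to $p\circ\gamma$. By Theorem~\ref{thm:fixed}, no inclusion $G^{(1)}\hookrightarrow\Sigma$ is an $(M,A)$-quasi-isometry.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For given constants, Davies \cite{Davies} also obtains compact examples. These follow from Theorem~\ref{thm:fixed} by doubling.

\begin{corollary}\label{cor:compact}
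Let $K,A\ge0$ and $M\ge1$, and put $L=2K+29M^2(M+2A)$ and $k=\lfloor16ML\rfloor+1$. There is a closed orientable Riemannian surface $\Sigma$, of systole at least $K$ and genus at most $k^{2k+3}$, such that $G^{(1)}\hookrightarrow\Sigma$ is not an $(M,A)$-quasi-isometry for any embedded graph $G\subset\Sigma$.
\end{corollary}

\begin{proof}
Let $F=F(L,k)$. Take two copies of the part of $\Sigma(F)$ of height at most $L$, and glue them by the identity along their boundaries. Near its boundary each copy is a union of flat cylinders, so the result is a closed orientable Riemannian surface $\Sigma$. It contains $F$ and a second copy $F'$. Their distance is $2L$ in the unsmoothed metric, and hence at least $L$ in $\Sigma$.

Applying $\pi$ on both halves gives a $2$-Lipschitz retraction $p\colon\Sigma\to F$. Any closed curve $\gamma$ that avoids $F'$ slides along the vertical segments of the strips to $p\circ\gamma$, so Theorem~\ref{thm:fixed} applies. A closed curve of length less than $L/2$ avoids one of $F$ and $F'$, by symmetry $F'$. It is then homotopic to a closed curve of length less than $L$ in $F$, which is contractible. So the systole is at least $L/2\ge K$. Finally, $\chi(\Sigma)=2\chi(F)=-2|E(B)|$, so the genus is $|E(B)|+1\le k^{2k+3}$.
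\end{proof}

For fixed $K$ and $M$ and large $A$, the genus in Corollary~\ref{cor:compact} is $2^{O(A\log A)}$, compared with the bound $3^{O(A^2)}$ stated in \cite{Davies}. Thus, for each fixed $M$, an additive constant that works for all surfaces of genus at most $g$ must be $\Omega(\log g/\log\log g)$, where the previous bound was $\Omega(\sqrt{\log g})$. In the other direction, Davies \cite{DaviesString} showed that $O(g)$ suffices when $M=10^6$. We do not know the true order of growth.

{\small
\begin{thebibliography}{99}

\bibitem{BBEGLPS}
M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H.~Liu, F.~Pirot and A.~Scott, \emph{Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem{DaviesString}
J.~Davies, \emph{String graphs are quasi-isometric to planar graphs}, arXiv:2510.19602 (2025).

\bibitem{Davies}
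J.~Davies, \emph{Surfaces without quasi-isometric simplicial triangulations}, arXiv:2603.26652 (2026).

\bibitem{ES}
P.~Erd\H{o}s and H.~Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963), 251--257.

\bibitem{EJ}
G.~Exoo and R.~Jajcay, \emph{Dynamic cage survey}, Electron. J. Combin., Dynamic Survey DS16 (2013).

\bibitem{GV}
A.~Georgakopoulos and F.~Vigolo, \emph{Triangulating surfaces quasi-isometrically}, arXiv:2603.21189 (2026).

\bibitem{GP}
V.~Guillemin and A.~Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{Kontsevich}
M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992), 1--23.

\bibitem{Maillot}
S.~Maillot, \emph{Quasi-isometries of groups, graphs and surfaces}, Comment. Math. Helv. \textbf{76} (2001), 29--60.

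\bibitem{NR}
D.~Ntalampekos and M.~Romney, \emph{Polyhedral approximation of metric surfaces and applications to uniformization}, Duke Math. J. \textbf{172} (2023); arXiv:2107.07422.

\bibitem{Strebel}
K.~Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\end{thebibliography}
}

\end{document}
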